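\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Critical charge and number of pairs created by an arbitrary nucleus near a cosmic string}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spontaneous pair creation by a nucleus of any shape and position near a straight cosmic string of deficit angle $2\pi(1-\alpha)$. For spin 0, the threshold over all nuclei is exactly $Ze^2=\alpha/2$. For spin 1/2, it is exactly $(1+\alpha)/2$ for nuclei centred on the string, and it lies between $2\alpha^3/(7-5\alpha)$ and $(1+\alpha)/2$ when all nuclei are allowed. The number of fermion pairs grows as the logarithm of the inverse nuclear size. We obtain the coefficient in closed form for every nucleus and show that the string multiplies it by more than $1/\alpha$. For a grand unified theory (GUT) string, sufficiently small nuclei create pairs, in modes that feel the string, from $Z=69$ (spin 0) and $Z=138$ (spin 1/2), in place of the reported values 206 and 275. No nucleus of lower charge creates pairs.
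\end{abstract}

\section{Introduction}

A strong enough Coulomb field makes the vacuum unstable, and this effect has been studied for more than fifty years \cite{ZP,GMR}. In flat space, a point nucleus is critical at $Ze^2=1/2$ for scalars and at $Ze^2=1$ for fermions, and its scalar emission spectrum is known exactly \cite{Kim}. Esteban, Lewin and S\'er\'e conjectured that no charge distribution binds an electron more deeply than a point of the same charge \cite{ELS}. Ammari and Qiu have recently proved this \cite{AQ}. In planar models, the critical charge is known to be changed by a flux tube \cite{KH} or a conical defect \cite{CGS}.

A straight cosmic string of mass $\mu$ per unit length produces a conical defect in three dimensions \cite{VS}. With $\hbar=c=1$, its metric is
\begin{equation}
ds^2=-dt^2+d\rho^2+\alpha^2\rho^2d\phi^2+dz^2,\qquad \alpha=1-4G\mu\in(0,1],
\end{equation}
where $\phi$ has period $2\pi$. Electrostatics on this cone was worked out in \cite{Linet,Smith}, and hydrogen-like atoms were treated in \cite{GRV,MB}.

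Belbaki and Bounames \cite{BB} studied pair creation by the potential $Ze/r$ centred on the string, where $r=\sqrt{\rho^2+z^2}$. They found that the lowest modes do not feel the string, and that for a GUT string the modes which do feel it need $Z\ge206$ for scalars and $Z\ge275$ for fermions. They also concluded that the string enhances the production. Two inputs of that calculation have to be changed. A sphere centred on the string has area $4\pi\alpha r^2$, so Gauss's law gives the potential $Ze/(\alpha r)$. Also, the angular momentum that the cone rescales for a fermion is the total one, which is half-integer and never zero \cite{GJ}.

Here we make these changes, and we drop the assumptions that the nucleus is a point, is spherical, or lies on the string. The wave equations then no longer separate, so we use inequalities in place of explicit modes. We obtain thresholds valid for all nuclei (Results 1--3) and the number of created fermion pairs (Result 4). To our knowledge these results are new for $\alpha<1$. At $\alpha=1$, Results 2 and 3 are contained in \cite{AQ}. As in \cite{BB}, the field is external: screening, radiative corrections and the self-force \cite{Linet} are left out.

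Section 2 treats the Klein-Gordon field and Section 3 the Dirac field. Section 4 gives our conclusions.

\section{Klein-Gordon equation in cosmic string space-time}

By a \emph{nucleus} we mean any bounded, nonnegative charge density of total charge $Ze$, supported in a ball $r\le R$. It may have several pieces and need not touch the string. Let $\omega$ be its distribution, normalized to one. A particle of mass $M>0$ and charge $-e$ has potential energy $-V$, where
\begin{equation}
V(x)=\nu\int G_\alpha(x,x')\,d\omega(x'),\qquad \nu=Ze^2,\qquad \xi=\frac{\nu}{\alpha}.
\end{equation}
Dilations about the origin preserve the cone. For a given shape and relative position of the nucleus, $M$ and $R$ therefore enter only through $MR$.

The Green function, defined by $-\Delta G_\alpha=4\pi\delta$, is known \cite{Linet,Smith}. Its azimuthal Fourier coefficients are the Legendre functions $Q_{|m|/\alpha-1/2}(\cosh y_0)$ divided by $\pi\alpha\sqrt{\rho\rho'}$. Summing their integral representations gives
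\begin{equation}\label{green}
G_\alpha=\frac{1}{\pi\alpha\sqrt{2\rho\rho'}}\int_{y_0}^\infty\frac{P(y/\alpha)\,dy}{\sqrt{\cosh y-\cosh y_0}},\qquad
\cosh y_0=\frac{\rho^2+\rho'^2+(z-z')^2}{2\rho\rho'},
\end{equation}
with the Poisson kernel
\[
P(y)=\sum_{m\in\mathbb Z}e^{im(\phi-\phi')-|m|y}=\sum_{n\in\mathbb Z}\frac{2y}{y^2+(\phi-\phi'+2\pi n)^2}.
\]
The potential $V$ is positive, continuous and bounded. Let $U=\int G_1\,d\omega$ be the flat potential of the same distribution in the same coordinates.

We need three consequences of (\ref{green}). The second series shows that $P(y/\alpha)\le P(y)/\alpha$, so
\begin{equation}\label{dom}
V\le\nu\alpha^{-2}U .
\end{equation}
For $r\gg R$ we have $\cosh y_0\ge(r-R)^2/(2rR)$. The first series then shows that $P(y)$ and $P(y/\alpha)$ equal $1+O(R/r)$ for $y\ge y_0$. Hence, uniformly in direction,
\begin{equation}\label{far}
V=\frac{\xi}{r}\left[1+O(R/r)\right].
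\end{equation}
Finally, $P$ has angular average one, so $V=\xi U$ for an axially symmetric nucleus.

The Klein-Gordon equation is
\begin{equation}
\left[(i\partial_t+V)^2+\Delta-M^2\right]\Psi=0 .
\end{equation}
Put $\Psi=e^{-iEt}f(t,x)$ with $E$ real. Multiplying the equation for $f$ by $\partial_t\bar f$, integrating and taking the real part shows that $\|\partial_tf\|^2+h_E(f)$ is conserved, where
\begin{equation}\label{hE}
h_E(f)=\int\left\{|\nabla f|^2+\left[M^2-(E+V)^2\right]|f|^2\right\}.
\end{equation}
This conserved quantity is the energy minus $E$ times the net particle number. If $h_E\ge0$, all particle levels lie at or above $E$, all antiparticle levels lie at or below it, and no energy is gained by creating pairs. We use the usual criterion \cite{GMR,Fulling}: the vacuum is \emph{stable} if $h_E\ge0$ for some $E$, and otherwise the nucleus is \emph{supercritical}.

\subsection{Creation of scalar particles}

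We use the following isoperimetric inequality \cite{Brendle,BK}. In a complete three-dimensional space of nonnegative Ricci curvature, whose large balls have asymptotically $\alpha$ times the Euclidean volume, every bounded region satisfies
\begin{equation}\label{iso}
\mathrm{Area}(\partial\Omega)^3\ge36\pi\alpha\,\mathrm{Vol}(\Omega)^2 .
\end{equation}
The cone is a limit of such spaces, obtained by rounding off its tip, and is covered by Theorem 1.1 of \cite{BK}. Balls centred on the string give equality.

For a function $f$, let $f^*$ be the decreasing function of $r$ whose superlevel sets have the same volumes as those of $|f|$. By the coarea formula, (\ref{iso}) implies the P\'olya-Szeg\H{o} inequality $\|\nabla f^*\|\le\|\nabla f\|$ \cite{BK}.

We bound $V^*$ by Talenti's method \cite{Talenti}. Define $\ell(s)$ by $\mathrm{Vol}\{V>s\}=\frac{4\pi}{3}\alpha\ell^3$. For almost every $s\in(0,\sup V)$, Gauss's law and the coarea formula give
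\[
\int_{V=s}|\nabla V|\le4\pi\nu,\qquad \int_{V=s}|\nabla V|^{-1}\le-4\pi\alpha\ell^2\ell' .
\]
By (\ref{iso}), this level surface has area at least $4\pi\alpha\ell^2$. The Cauchy-Schwarz inequality then gives $\alpha\ell^2\le-\nu\ell'$, that is, $(1/\ell)'\ge1/\xi$. Since $1/\ell$ is increasing, integration yields $\ell(s)\le\xi/s$, or
\begin{equation}
V^*(r)\le\xi/r .
\end{equation}
For $E\ge0$, $(E+V)^2$ increases with $V$. The P\'olya-Szeg\H{o} inequality and the rearrangement inequality $\int f_1f_2\le\int f_1^*f_2^*$ \cite{LL} therefore give
\begin{equation}\label{rearr}
h_E(f)\ge\int\left\{|\nabla f^*|^2+\left[M^2-(E+\xi/r)^2\right]f^{*2}\right\}.
\end{equation}

Suppose that $\xi\le1/2$, and set
\begin{equation}
s_0=\tfrac12+\sqrt{\tfrac14-\xi^2},\qquad E_*=M\sqrt{s_0},\qquad f_0=r^{s_0-1}e^{-E_*\xi r/s_0}.
\end{equation}
The positive function $f_0$ solves $-\Delta f_0+[M^2-(E_*+\xi/r)^2]f_0=0$. Writing $f^*=f_0g$, the right side of (\ref{rearr}) at $E=E_*$ becomes $\int f_0^2|\nabla g|^2\ge0$. This holds first for functions vanishing near $r=0$, and then for all by density. Hence $h_{E_*}\ge0$.

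Suppose instead that $\xi>1/2$. The constant $1/4$ in Hardy's inequality is sharp, so there is a radial $f$, compactly supported in $r>0$, with $\int(|\nabla f|^2-\xi^2f^2/r^2)<0$. After a large dilation of $f$, (\ref{far}) gives $\int(|\nabla f|^2-V^2f^2)<0$. For $|E|\le M$,
\[
h_E(f)\le\int\left(|\nabla f|^2-V^2f^2\right)+\int\left(M^2+2MV\right)f^2,
\]
which is negative for small $M$. For $|E|>M$, a wide packet far from the nucleus makes $h_E$ negative. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{If $Ze^2\le\alpha/2$, the scalar vacuum is stable for every nucleus. No particle level then lies below $E_*$, the ground level of a point charge on the string. If $Ze^2>\alpha/2$, every nucleus is supercritical once $MR$ is small enough.}

\subsection{Discussion of results}

$\bullet$ The stability proof uses the geometry only through (\ref{iso}). It therefore covers thick strings with cores of nonnegative curvature, and several parallel strings of total deficit $2\pi(1-\alpha)$. By the diamagnetic inequality \cite{LL}, it also holds in any static magnetic field.

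$\bullet$ For an axially symmetric nucleus, azimuthal derivatives only raise $h_E$. On axially symmetric functions, $h_E$ is $\alpha$ times the flat form with potential $\xi U$. So for such a nucleus, of any size,
\begin{equation}
Z_{cr}(\alpha)=\alpha\,Z_{cr}(1).
\end{equation}

$\bullet$ For a point charge on the string, the radial equation is the flat one with $Ze^2$ replaced by $\xi$ and $l+\frac12$ replaced by
\begin{equation}\label{kappa}
\kappa_{nm}=n+\tfrac12+|m|/\alpha,\qquad n=0,1,2,\dots,
\end{equation}
where $m$ is an integer. A channel opens at $\xi=\kappa_{nm}$, so the string lowers every threshold (Table \ref{t1}). With $1/e^2=137.036$ and the GUT value $\alpha=1-10^{-6}$, Result 1 gives $Z=69$ as the first charge that can be supercritical.

\begin{table}[h]
\centering
\caption{Scalar thresholds. The last column is the shift from flat space.}\label{t1}
\begin{tabular}{|c|c|c|c|c|}\hline
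$n$ & $|m|$ & $Z_{cr}e^2$ & $Z_{cr}e^2$ in \cite{BB} & $\Delta Z_{cr}^{GUT}$\\\hline
0 & 0 & $\alpha/2$ & $1/2$ & $-6.9\times10^{-5}$\\
0 & 1 & $1+\alpha/2$ & $1/2+1/\alpha$ & $-6.9\times10^{-5}$\\
1 & 0 & $3\alpha/2$ & $3/2$ & $-2.1\times10^{-4}$\\\hline
\end{tabular}
\end{table}

The same replacements in Kim's formula \cite[Eq.~(17)]{Kim} give the mean number of pairs per mode,
\begin{equation}\label{kim}
\bar n=\frac{2\sinh2\pi\gamma}{e^{2\pi\eta}+e^{-2\pi\gamma}},\qquad \gamma=\sqrt{\xi^2-\kappa_{nm}^2},\qquad \eta=\frac{\xi|E|}{\sqrt{E^2-M^2}} .
\end{equation}
As a function of $\gamma$ and $\eta$, the scalar number density of \cite{BB} is the reciprocal of (\ref{kim}), and it diverges at threshold. At fixed $\xi$, lowering $\alpha$ lowers $\gamma$ when $m\ne0$, and so lowers (\ref{kim}). The effect of the string in favour of pair creation thus comes from the factor $1/\alpha$ in $\xi$.

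\section{Dirac equation in cosmic string space-time}

In the orthonormal frame $(e_z,e_\rho,e_\phi)$, spinors are antiperiodic in $\phi$ \cite{GJ}. We expand them in $(2\pi\alpha\rho)^{-1/2}e^{im\phi}$ with $m\in\mathbb Z+\frac12$, so that the coefficients have the measure $dz\,d\rho$. Let $\sigma_i$ and $\tau_i$ be two commuting sets of Pauli matrices, and write $p_x=-i\partial_x$. The Hamiltonian is $H_\alpha-V$, where in the sector $m$
\begin{equation}\label{H}
H_\alpha=\tau_1D+M\tau_3,\qquad D=\sigma_1p_z+\sigma_2p_\rho+\sigma_3\frac k\rho,\qquad k=\frac m\alpha .
\end{equation}
Since $|k|\ge1/2$, the axis is in the limit-point case \cite{Weidmann}. Thus $H_\alpha$ is essentially self-adjoint on \emph{test spinors}, which are smooth and compactly supported away from the string. On them,
\begin{equation}\label{Hsq}
H_\alpha^2=p_z^2+p_\rho^2+\frac{k^2-\sigma_1k}{\rho^2}+M^2 .
\end{equation}

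Eliminating the lower component from $(H_\alpha-V)\Psi=E\Psi$ leads to a quadratic form in the upper component $\chi$,
\begin{equation}\label{qE}
q_E(\chi)=\int\left\{\frac{|D\chi|^2}{M+E+V}+(M-E-V)|\chi|^2\right\}.
\end{equation}
It decreases when $E$ or $V$ increases. Its \emph{index} is the largest dimension of a space of compactly supported spinors on which it is negative. By the min-max principle \cite{DES}, the index counts the electron levels that have descended below $E$. We define $\mathcal N$ as the index of $q_{-M}$, the number of levels that have dived into the lower continuum. In the standard interpretation \cite{ZP,GMR}, each such level of a bare nucleus yields one pair.

We shall use the implication
\begin{equation}\label{BS}
\left\|V^{1/2}H_\alpha^{-1}V^{1/2}\right\|\le1\quad\Longrightarrow\quad q_0\ge0\ \text{ and }\ \mathcal N=0 .
\end{equation}
To see it, note that a Neumann series makes $H_\alpha-tV$ invertible for $0\le t<1$. Its Schur complement, which is the operator of $q_0$ with potential $tV$, is then invertible too. The bottom of the spectrum of this operator is continuous in $t$ and positive at $t=0$, so it stays positive for $t<1$. Hence $q_{-M}\ge q_0\ge0$ at $t=1$.

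To apply (\ref{BS}) we need an estimate involving two points $a,b$ of the string, at distances $r_a,r_b$ from the field point. The reduction to two centres, the spheroidal variables and the separation of the squared operator are those of Ammari and Qiu \cite{AQ}. Their zero-energy bound is stated for half-integer $k$. The cone requires real $k$, so we give the derivation in full.

Since $H_\alpha=\tau_1(D-iM\tau_2)$, it is enough to treat $D\pm iM$. Conjugation by $\sigma_3$, and reflection in $z$ followed by conjugation by $\sigma_1$, allow us to take $k>0$ and to put $a,b$ at $z=-c,+c$. Set
\[
z+i\rho=c\cosh(u+iv),\qquad A=\sqrt{2c}\cosh\frac{u+iv}2,\qquad B=\sqrt{2c}\sinh\frac{u+iv}2,
\]
with $u>0$ and $0<v<\pi$. This conformal map has derivative $AB$, and
\[
r_a=|A|^2,\quad r_b=|B|^2,\quad \rho=c\sinh u\sin v,\quad \bar AB=c(\sinh u+i\sin v).
\]
Let $\psi=\mathrm{diag}(A,\bar A)\chi$ and $\lambda=Mc$. Because $A$ is holomorphic, direct substitution gives
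\[
r_a\,\mathrm{diag}(B,\bar B)\,(D\pm iM)\chi=(L+K)\psi,
\]
where
\begin{align*}
L&=\sigma_1p_u+iW, & W&=\frac{k}{\sinh u}\pm\lambda\sinh u,\\
K&=\sigma_2p_v+\sigma_3X, & X&=\frac{k}{\sin v}\mp\lambda\sin v .
\end{align*}
Since $dz\,d\rho=r_ar_b\,du\,dv$, we have, with norms taken in $du\,dv$,
\[
\int r_a|(D\pm iM)\chi|^2=\|(L+K)\psi\|^2,\qquad \int\frac{|\chi|^2}{r_b}=\|\psi\|^2 .
\]

The operator $K$ anticommutes with $\sigma_1p_u$ and commutes with $W$, so $L^\dagger K+KL=0$. On the eigenspace $\sigma_1=s$, with $s=\pm1$, it follows that
\[
(L+K)^\dagger(L+K)=p_u^2+p_v^2+W^2+X^2+s(W'+X').
\]
The terms $2k\lambda$ cancel between $W^2$ and $X^2$. The remaining term linear in $\lambda$ is $\pm s\lambda(\cosh u-\cos v)$, which is at least $-\lambda(\cosh u-\cos v)$. The potential is therefore at least $P_1+P_2$, where
\begin{align*}
P_1&=\frac{k^2-sk\cosh u}{\sinh^2u}+\lambda^2\sinh^2u-\lambda\cosh u,\\
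P_2&=\frac{k^2-sk\cos v}{\sin^2v}+\lambda^2\sin^2v+\lambda\cos v .
\end{align*}
Put $\hat k=k+\frac12$ and $j=\hat k-s/2$, and take the positive functions
\[
T=\tanh^j(u/2)\,e^{-\lambda\cosh u},\qquad S=\sin^kv\,\sqrt{1+s\cos v}\;e^{-\lambda\cos v}.
\]
Their logarithmic derivatives are
\[
\frac{T'}{T}=\frac{j}{\sinh u}-\lambda\sinh u,\qquad \frac{S'}{S}=\frac{\hat k\cos v-s/2}{\sin v}+\lambda\sin v .
\]
One more differentiation gives
\begin{align*}
P_1-\frac{T''}{T}&=2j\lambda+\frac{(1-s)\hat k}{1+\cosh u},\\
P_2-\frac{S''}{S}&=\hat k^2-2j\lambda+2\lambda\hat k(1-\cos v).
\end{align*}
The sum of the right sides is at least $\hat k^2$. Integration by parts gives
\[
\int\left(|\partial_u\psi|^2+\frac{T''}{T}|\psi|^2\right)=\int T^2\left|\partial_u(\psi/T)\right|^2\ge0,
\]
and likewise in $v$. Hence $\|(L+K)\psi\|\ge\hat k\|\psi\|$. We sum over $m$, using $|k|\ge1/(2\alpha)$, and obtain for test spinors
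\begin{equation}\label{two}
\int r_a|H_\alpha\Psi|^2\ge\kappa_0^2\int\frac{|\Psi|^2}{r_b},\qquad \kappa_0=\frac{1+\alpha}{2\alpha}.
\end{equation}
The case $a=b$ follows by letting $c\to0$.

The inequality extends to $\Psi=H_\alpha^{-1}F$ whenever $F$ and $r_a^{1/2}F$ are square integrable. Indeed, a smooth cutoff at $r\sim\Lambda$ produces a commutator term of weighted norm $O(\Lambda^{-1/2})$. The cut-off spinor is a limit, in graph norm, of test spinors with uniformly bounded supports. Fatou's lemma then applies to the right side.

\subsection{Creation of fermionic particles}

\paragraph{Nuclei centred on the string.}
We call a nucleus \emph{centred on the string} if it is a superposition of spherically symmetric clouds whose centres lie on the string. A single spherical nucleus, a colliding pair and a chain are examples. By Gauss's law, $V\le\xi U_0$, where $U_0=\int r_a^{-1}d\omega_0(a)$ and $\omega_0$ is the normalized distribution of the centres.

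Averaging (\ref{two}) over $b$ gives $\|U_0^{1/2}H_\alpha^{-1}F\|\le\kappa_0^{-1}\|r_a^{1/2}F\|$. We take $F=\Phi/r_a$, with $\Phi$ a test spinor, and average over $a$. The triangle and Cauchy-Schwarz inequalities give
\[
\|U_0^{1/2}H_\alpha^{-1}U_0\Phi\|\le\frac1{\kappa_0}\int\|r_a^{-1/2}\Phi\|\,d\omega_0(a)\le\frac1{\kappa_0}\|U_0^{1/2}\Phi\| .
\]
Therefore
\begin{equation}\label{BSaxis}
\|U_0^{1/2}H_\alpha^{-1}U_0^{1/2}\|\le1/\kappa_0,
\end{equation}
and (\ref{BS}) applies when $\xi\le\kappa_0$.

\medskip\noindent\textbf{Result 2.} \emph{If a nucleus is centred on the string and $Ze^2\le(1+\alpha)/2$, no electron level is negative and $\mathcal N=0$, for every $M$.}

\paragraph{Arbitrary nuclei.}
In flat space any two points lie on an axis. The argument just given therefore shows, as in \cite{AQ}, that $\|U^{1/2}H_1^{-1}U^{1/2}\|\le1$ for every distribution $\omega$. We transfer this bound to the cone. By (\ref{H}),
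\[
H_\alpha-H_1=(\alpha^{-1}-1)J,\qquad J=\tau_1\sigma_3\,m/\rho .
\]
We need three operator inequalities:
\begin{equation}\label{three}
|H_1|\le|H_\alpha|,\qquad U\le\frac\pi2|H_1|,\qquad |J|\le2.19\,|H_1| .
\end{equation}
For the first, $(k^2-sk)-(m^2-sm)=(k-m)(k+m-s)\ge0$. Hence $H_1^2\le H_\alpha^2$ by (\ref{Hsq}), and the square root is operator monotone. The second is Kato's inequality $1/|x|\le\frac\pi2|p|$ \cite{Herbst}, averaged over $\omega$.

For the third, on $\sigma_1=s$ the operator $H_1^2$ equals $p^2+M^2$ with azimuthal orbital number $l=m-s/2$. If $l\ne0$, then $|m|\le\frac32|l|$ and $H_1^2\ge l^2/\rho^2$, so $|J|\le\frac32|H_1|$. If $l=0$, then $|J|=1/(2\rho)$, and we use the planar form of Kato's inequality \cite{Herbst},
\[
\frac1\rho\le\frac{\Gamma(1/4)^2}{2\Gamma(3/4)^2}\,|p_\perp|\le4.38\,|p_\perp| .
\]

It follows from (\ref{three}) that, for both $H=H_1$ and $H=H_\alpha$,
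\[
\left\||J|^{1/2}H^{-1}U^{1/2}\right\|^2\le2.19\,\frac\pi2<\frac72 .
\]
The resolvent identity $H_\alpha^{-1}-H_1^{-1}=-(\alpha^{-1}-1)H_\alpha^{-1}JH_1^{-1}$ holds in the sense of forms, since $|J|^{1/2}$ is controlled by both graph norms. Together with (\ref{dom}), it gives
\[
\|V^{1/2}H_\alpha^{-1}V^{1/2}\|\le\frac{\nu}{\alpha^2}\left[1+\frac72\left(\frac1\alpha-1\right)\right]=\nu\,\frac{7-5\alpha}{2\alpha^3}.
\]

\medskip\noindent\textbf{Result 3.} \emph{If $Ze^2\le2\alpha^3/(7-5\alpha)$, no electron level is negative and $\mathcal N=0$, for every nucleus and every $M$.}

\paragraph{Number of pairs.}
We now fix any nucleus, set $R=1$ and let $M\to0$. Let $V_+(r)$ and $V_-(r)$ be the maximum and minimum of $V$ on the sphere of radius $r$. By the monotonicity of (\ref{qE}), $\mathcal N$ lies between its values for $V_-$ and $V_+$. It is thus enough to treat a radial potential $w(r)/r$. Here $w$ is positive and continuous, $w\to0$ as $r\to0$, and $w=\xi+O(1/r)$ by (\ref{far}). Write $w_*=\sup w$.

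Put $z+i\rho=re^{i\theta}$, and multiply the two components of $\chi$ by $r^{1/2}e^{\pm i\theta/2}$. The measure becomes $dr\,d\theta$, and
\[
D=-i\sigma_1\left(\partial_r+\frac{i\sigma_1K_0}{r}\right),\qquad K_0=\sigma_2p_\theta+\frac{\sigma_3k}{\sin\theta}.
\]
The Hermitian operator $i\sigma_1K_0$ anticommutes with $\sigma_1$, and its square is $p_\theta^2+(k^2-\sigma_1k\cos\theta)/\sin^2\theta$. For $k>0$ and $\sigma_1=1$, the square has the complete set of Jacobi eigenfunctions
\[
\sin^k\theta\,\cos(\theta/2)\,P_n^{(k-1/2,\,k+1/2)}(\cos\theta),
\]
with eigenvalues $(n+k+\frac12)^2$. The other cases follow by reflection. So for each $m$, the eigenvalues of $i\sigma_1K_0$ are simple and equal to $\kappa=\pm\kappa_{nm}$, given by (\ref{kappa}) with half-integer $m$. The form $q_{-M}$ is the direct sum of the radial forms
\begin{equation}\label{rad}
\int_0^\infty\left\{\frac rw\left|g'+\frac\kappa rg\right|^2+\left(2M-\frac wr\right)|g|^2\right\}dr .
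\end{equation}
We have $\int r|g'+\kappa g/r|^2dr=\int(r|g'|^2+\kappa^2|g|^2/r)\,dr$. Hence (\ref{rad}) is nonnegative when $|\kappa|\ge w_*$. This leaves finitely many channels, independent of $M$.

By Sturm's theorems \cite{Weidmann}, the index of (\ref{rad}) differs by at most one from the number of zeros of any nonzero real solution of its Euler-Lagrange equation. Define an angle $\vartheta$ by $\tan\vartheta=wg/(rg'+\kappa g)$, and let $t=\ln r$. That equation becomes
\begin{equation}\label{prufer}
\frac{d\vartheta}{dt}=w-\kappa\sin2\vartheta-2Mr\sin^2\vartheta .
\end{equation}
The zeros of $g$ occur where $\vartheta$ is a multiple of $\pi$, and these values are crossed only upward.

Let $\vartheta_0$ denote any angle with $\kappa\sin2\vartheta_0=|\kappa|$. On some interval $r<r_0$, independent of $M$, we have $w<|\kappa|$, so $\vartheta$ cannot rise through $\vartheta_0$. For $r>r_1=w_*/(2M)$, it cannot rise through an odd multiple of $\pi/2$. Each of these two regions thus contains at most one zero. Between $r_0$ and $r_1$ there are two cases.

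\emph{Case $|\kappa|\ge\xi$.} Consider the curves $\vartheta=\vartheta_0-1/(4|\kappa|t)$. On them, the right side of (\ref{prufer}) is at most $1/(8|\kappa|t^2)+O(e^{-t})$, while their slope is $1/(4|\kappa|t^2)$. So beyond a fixed value of $t$ they cannot be crossed upward. Up to that value, $d\vartheta/dt\le w_*+|\kappa|$. The number of zeros is $O(1)$.

\emph{Case $|\kappa|<\xi$.} Define
\[
\Theta=\int_0^\vartheta\frac{d\vartheta'}{\xi-\kappa\sin2\vartheta'}=\frac{\vartheta}{\sqrt{\xi^2-\kappa^2}}+O(1).
\]
Then $d\Theta/dt=1+O(|w-\xi|+Mr)$. The integral of the error over $r_0<r<r_1$ is bounded uniformly in $M$. Hence $\Theta$ increases by $\ln(1/M)+O(1)$, and the number of zeros is $\pi^{-1}\sqrt{\xi^2-\kappa^2}\,\ln(1/M)+O(1)$.

It remains to sum over $n$, over $m$ of both signs and over both signs of $\kappa$, and to restore $R$.

\medskip\noindent\textbf{Result 4.} \emph{For every nucleus, as $MR\to0$,}
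\begin{equation}\label{N}
\mathcal N=\frac{Y_\alpha}{\pi}\ln\frac1{MR}+O(1),
\end{equation}
\begin{equation}\label{Y}
Y_\alpha=\frac4\alpha\sum_{m=\frac12,\frac32,\dots}\ \sum_{n\ge0}\left(Z^2e^4-\left[m+\alpha\left(n+\tfrac12\right)\right]^2\right)_+^{1/2},
\end{equation}
\emph{where $x_+=\max(x,0)$. The shape and position of the nucleus affect only the bounded term.}

\subsection{Discussion of results}

$\bullet$ The coefficient $Y_\alpha$ is positive exactly when $Ze^2>(1+\alpha)/2$, so Result 2 is sharp. Let $\nu_c(\alpha)$ be the infimum of $Ze^2$ over all nuclei with $\mathcal N>0$. Results 3 and 4 give
\begin{equation}\label{window}
\frac{2\alpha^3}{7-5\alpha}\le\nu_c(\alpha)\le\frac{1+\alpha}2 .
\end{equation}
For every $\alpha<1$, this is strictly below the flat threshold $\nu_c(1)=1$. For a GUT string, $1-\nu_c$ lies between $5\times10^{-7}$ and $5.5\times10^{-6}$. No nucleus with $Z\le137$ then creates fermion pairs, while every sufficiently small nucleus with $Z\ge138$ does. Table \ref{t2} lists the first channels of (\ref{Y}). These thresholds are approached as $MR\to0$; nuclei of ordinary density need $Z\approx173$ in flat space \cite{GMR}.

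\begin{table}[h]
\centering
\caption{Fermion thresholds. The last column is the shift from flat space.}\label{t2}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & $|m|$ & $Z_{cr}e^2$ & flat value & $\Delta Z_{cr}^{GUT}$\\\hline
0 & 1/2 & $(1+\alpha)/2$ & 1 & $-6.9\times10^{-5}$\\
0 & 3/2 & $(3+\alpha)/2$ & 2 & $-6.9\times10^{-5}$\\
1 & 1/2 & $(1+3\alpha)/2$ & 2 & $-2.1\times10^{-4}$\\\hline
\end{tabular}
\end{table}

$\bullet$ Every nonzero term of $\alpha Y_\alpha$ increases strictly when $\alpha$ decreases. For $\alpha<1$ and $Ze^2>1$, it follows that
\begin{equation}\label{enh}
\lim_{MR\to0}\frac{\mathcal N(\alpha)}{\mathcal N(1)}=\frac{Y_\alpha}{Y_1}>\frac1\alpha .
\end{equation}
At fixed charge, the string therefore increases the number of pairs for every sufficiently small nucleus. For large $Z$, (\ref{Y}) is a Riemann sum with $Y_\alpha\sim4(Ze^2)^3/(3\alpha^2)$, so the ratio tends to $1/\alpha^2$.

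$\bullet$ The centring assumption in Result 2 cannot be removed for all $\alpha$. Fix any $\nu>0$ and $M$. The potential of a ring diverges on the ring, so a thin enough charged torus around the string has $\nu U>1/(2\rho)$ on some open set of the half-plane. Take $\chi=(f,0)$ in the sector $m=1/2$, with $f$ real and supported in that set. Since $V=\nu U/\alpha$,
\[
\alpha\,q_{-M}(\chi)=\int\left\{\frac{\alpha^2|\nabla f|^2+f^2/(4\rho^2)}{\nu U}+(2\alpha M-\nu U)f^2\right\}dz\,d\rho,
\]
which is negative for small $\alpha$. Hence $\nu_c(\alpha)\to0$ as $\alpha\to0$, although $(1+\alpha)/2\to1/2$. On a narrow cone, a ring creates fermion pairs at a lower charge than a point on the string. The flat-space principle that a point is the most critical distribution \cite{AQ} thus carries over to every cone for scalars, by Result 1, but not for fermions.

\section{Conclusion}

We have determined how a straight cosmic string affects pair creation by a nucleus, with no symmetry assumed for the charge distribution.

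For spin 0, the threshold over all nuclei is $Ze^2=\alpha/2$, and a point charge on the string is the extremal case.

For spin 1/2, the threshold over nuclei centred on the string is $Ze^2=(1+\alpha)/2$. Above this value, every sufficiently small nucleus creates pairs. Their number is given by (\ref{N}) and (\ref{Y}), and asymptotically it exceeds the flat value by a factor greater than $1/\alpha$.

For a GUT string, the first charges that can create pairs are $Z=69$ and $Z=138$, and the lowest modes already depend on the string.

One question remains open. For fermions and nuclei off the string we have only the two-sided bound (\ref{window}). Its upper end is not the threshold for small $\alpha$, and we have not decided whether it is the threshold for $\alpha$ close to one.

\end{document}
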